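\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{itheo}{Theorem}
\newtheorem{icoro}[itheo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sO}{\mathscr O}
\newcommand{\cC}{\mathcal C}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Mb}{\overline M}
\newcommand{\cMb}{\overline{\mathcal M}}
\newcommand{\MK}{\overline M_{g,n}(\PP^r,d)}
\newcommand{\mc}{^{\rm mc}}
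\newcommand{\ze}{\zeta}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ti}{\tilde}
\DeclareMathOperator{\dv}{div}

\title[Singularities of moduli of stable maps]
{Singularities of the Moduli of Stable Maps and of Its Main Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the moduli stack of genus $g$, degree $d\ge2$ stable maps to $\PP^r$ is reduced and, for $d>2g-2$, when its main component is normal or Cohen--Macaulay. In genus one the stack is reduced and Du Bois, the main component has rational singularities, and we give generators of its ideal. In genus two the main component has rational singularities if $r=1$ or $d=3$. In all other cases of genus at least two it is neither unibranch nor Cohen--Macaulay.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
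\tableofcontents

\section{Introduction}

Kontsevich's stack $\MK$ of stable maps \cite{Ko} is the standard compactification of the space of maps from curves to projective space. It is smooth when $g=0$. As the parameters vary it satisfies Murphy's law \cite{V2}, and it is usually reducible as soon as $g=1$. For $d\ge2$ and $d>2g-2$, the maps with smooth domain form a smooth irreducible open substack. Its closure, with the reduced structure, is the \textsf{main component}
\[
\MK\mc\subset\MK .
\]
This is the component used to count smooth curves \cite{V1} and to define reduced Gromov--Witten invariants \cite{LZ,HL2,CMMP}.

Much is known about it in low genus. For $g=1$ its closed points were described by Vakil \cite{V1} and Zinger \cite{Z}, and Vakil and Zinger \cite{VZ} desingularized it. Hu and Li \cite{HL1} gave algebraic local equations for the whole stack. Ranganathan, Santos-Parker and Wise \cite{RSW} interpreted the desingularization logarithmically, and Song \cite{So} has described its homology. For $g=2$ there are desingularizations by Hu, Li and Niu \cite{HLN} and by Battistella and Carocci \cite{BC1}; the latter authors also worked out the smoothable maps of degree four to the plane \cite{BC2}.

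These works describe the main component as a set, or replace it by a blowup. They leave open the basic questions about its local rings. As far as we know, even for $g=1$ it has not been determined whether the main component is normal or Cohen--Macaulay, which equations define it, or whether the whole stack is reduced. In this article we find the equations in genus one and answer the other questions in every genus.

\smallskip
To state the results, fix $n\ge0$, $r\ge1$ and $d\ge2$. Local properties of stacks are tested on smooth charts.

\begin{itheo}\label{T1}
The stack $\Mb_{1,n}(\PP^r,d)$ is reduced and has Du Bois singularities. Its main component has rational singularities, and its ideal is locally generated by the determinants listed in Theorem~\ref{Thm:tree}.
\end{itheo}

\begin{itheo}\label{T2}
The stack $\MK$ is reduced if and only if $g\le1$.
\end{itheo}

\begin{itheo}\label{T3}
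Assume $d>2g-2$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\MK\mc$ has rational singularities.
\item $\MK\mc$ is normal.
\item $\MK\mc$ is unibranch.
\item $\MK\mc$ is Cohen--Macaulay.
\item Either $g\le1$, or $(g,r)=(2,1)$, or $(g,d)=(2,3)$.
\end{enumerate}
\end{itheo}

For $r=1$, Theorem~\ref{T3} says that the closure of the Hurwitz space among stable maps, in degree $d>2g-2$, is normal exactly when $g\le2$. The theorem also tells us how faithfully a desingularization reflects the main component.

\begin{icoro}\label{C4}
Let $q$ be a desingularization of $\MK\mc$. If \textup{(e)} holds, then $Rq_*\sO=\sO$. In particular, a vector bundle on the genus one main component has the same cohomology as its pullback to the Vakil--Zinger space. If \textup{(e)} fails, then $q$ has a disconnected geometric fiber.
\end{icoro}

One might hope that normalization removes the failure in higher genus. In general it does not.

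\begin{itheo}\label{T5}
If $g\ge2$, $r\ge3$ and $d\ge\max(2g-1,g+4)$, then the normalization of $\MK\mc$ is not Cohen--Macaulay, and $R^1q_*\sO\neq0$ for every desingularization $q$.
\end{itheo}

We do not claim that the range in Theorem~\ref{T5} is optimal.

\smallskip
All the proofs use the local presentation of \cite{HL1,HLN}, recalled in \S\ref{Sec:eq}, in which the stack is the kernel of a $g\times d$ matrix $\varphi$ over a smooth base.

In genus one (\S\ref{Sec:g1}) we compute the minimal algebraic dependences among the coordinates on the main component. Each has degree one in every variable. The local model is therefore open in a multiplicity-free subvariety of a product of projective lines, and results of Brion \cite{Br} and of Conca, De Negri and Gorla \cite{CDG} apply. The whole stack is a coordinate slice of a second model of the same kind.

For genus two covers of the line (\S\ref{Sec:g2}) we diagonalize $\varphi$ by blowing up, in the sense of \cite{HL2,HLN}. This turns rationality into a discrepancy estimate for the $2\times2$ minors of $\varphi$, which we prove on $\cMb_{2,d}$.

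For the negative results (\S\ref{Sec:bad}) we blow up the base near suitable maps and compute the fiber of the proper transform. Twice the fiber consists of two points, giving branches that meet in codimension at least two. In the last example it dominates a smooth plane cubic. The theorems are assembled in \S\ref{Sec:end}.

We work over $\CC$.

\section{Local defining equations of $\MK$}\label{Sec:eq}

\subsection{Basic setup}

Let $g\ge1$. Consider connected nodal curves of genus $g$ with $n$ markings and $d$ further points $p_1,\dots,p_d$, all smooth and distinct, such that each smooth rational component containing no $p_i$ has at least three special points. They form a smooth Artin stack $\fM$.

A \textsf{chart} is a smooth morphism $S\to\fM$ from a variety, which we shrink freely around a point $s_0$. The properties that concern us can be tested analytically, so the base of an analytic versal deformation will also serve as a chart. The smoothing parameters of the nodes of the central curve are part of a coordinate system on $S$. We write $\rho:\cC\to S$ for the family and $S^\circ\subset S$ for the locus of smooth curves.

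Let $\EE=\rho_*\om_\rho$, and let $T_i$ be the tangent line at $p_i$. The \textsf{structural homomorphism} is
\[
\varphi=(\varphi_1,\dots,\varphi_d):\ \bigoplus_iT_i\longrightarrow\EE^\vee,
\qquad \varphi_i(y)(\om)=\langle\om(p_i),y\rangle .
\]
After trivializing the bundles it is a $g\times d$ matrix with columns $\varphi_i$. Define the scheme
\[
W=W_S=\Big\{(s,y_1,\dots,y_d)\in S\times(\A^r)^d:\ \sum_i\varphi_i(s)\otimes y_i=0\Big\}.
\]
If $d>2g-2$, then $\varphi$ is surjective over $S^\circ$, so $W|_{S^\circ}$ is a vector bundle. We denote its closure by $W\mc$. The next lemma is a form of \cite[Theorem 2.17]{HL1}.

\begin{lemm}\label{Lm:chart}
The stack $\MK$ has an \'etale cover by stacks $U$ over $\fM$ such that, for every chart $S$, $U\times_\fM S$ is a $\mathbb G_a^r$-torsor over the open subscheme of $W$ where all $y_i\ne0$. If $d>2g-2$, the main component corresponds to $W\mc$.
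\end{lemm}

\begin{proof}
Fix a hyperplane $H$. Let $U$ parameterize stable maps $f$ together with an expression $f^*H=D=p_1+\dots+p_d$ by distinct smooth unmarked points. By Bertini's theorem these $U$ cover $\MK$ as $H$ varies. Over $T\to S$, such a map is the same as $r$ sections of $\sO(D)$ with no common zero along $D$. The sequence $0\to\sO\to\sO(D)\to\sO_D(D)\to0$ gives an exact sequence on $T$,
\[
0\to\sO_T\to\rho_*\sO(D)\to\bigoplus_iT_i\xrightarrow{\ \varphi\ }R^1\rho_*\sO=\EE^\vee .
\]
Sending the sections to their principal parts proves the first assertion. The second holds because closure commutes with smooth pullback.
\end{proof}

The \textsf{core} of a curve is its smallest connected subcurve of arithmetic genus $g$. A \textsf{rational tail} is a connected subcurve of genus zero, not necessarily maximal, that meets the rest of the curve in one node. Suppose that $\cC\to\cC'$ contracts all rational tails, or is the stabilization after forgetting some points other than $p_i$. Differentials are pulled back from $\cC'$. If $\varphi'_i$ denotes evaluation at the image of $p_i$, then up to a unit
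\begin{equation}\label{Eq:contract}
\varphi_i=\Big(\prod\ze\Big)\varphi_i',
\end{equation}
where $\ze$ runs over the smoothing parameters of the contracted tails containing $p_i$. Indeed, the derivative of the contraction at $p_i$ vanishes exactly along these divisors. It does so to first order, since at a general point of such a divisor the contraction is $t\mapsto\ze/t$.

\subsection{The equations in genus one}\label{Ss:tree}

Let $\Gamma$ be a finite tree with root $o$. Write $u\preceq v$ if the vertex $v$ lies on the path from $u$ to $o$. To each $v\ne o$ attach a variable $\ze_v$, regarded as a label of the edge from $v$ towards the root. Suppose each $i\in\{1,\dots,d\}$ is assigned a vertex $v(i)$ and a vector of variables $y_i=(y_i^1,\dots,y_i^r)$. Put
\[
\ze_{[u,v]}=\prod_{u\preceq u'\prec v}\ze_{u'},\qquad
F_v=\sum_{i:\,v(i)\preceq v}\ze_{[v(i),v]}\,y_i .
\]
Let $X_\Gamma$ be the scheme $\{F_o=0\}$ in the affine space with coordinates $\ze_v,y_i^j$. Over the torus where all $\ze_v\neq0$ it is a vector bundle. We denote the closure of that bundle by $X_\Gamma\mc$.

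For a curve of genus one, take $\Gamma$ to be the dual graph with the core collapsed to the root, and let $v(i)$ be the vertex carrying $p_i$.

\begin{lemm}[\cite{HL1}]\label{Lm:g1}
Let $g=1$. Near $s_0$ the pair $(W,W\mc)$ is the pullback of $(X_\Gamma,X_\Gamma\mc)$ by a smooth morphism.
\end{lemm}

\begin{proof}
The dualizing sheaf of a genus one core is trivial. So by \eqref{Eq:contract} we may trivialize the $T_i$ in such a way that $\varphi_i=\ze_{[v(i),o]}$, where the $\ze_v$ are the smoothing parameters. The morphism is $(\ze,y)$.
\end{proof}

\subsection{Expansion along a contracted component}\label{Ss:exp}

In this subsection and the next, $n=0$. Let $f:C=G\cup C'\to\PP^r$ be a point of $U$, where $G$ is smooth, connected and contracted by $f$. The subcurve $C'$ may be disconnected; it meets $G$ at nodes $q_1,\dots,q_m$. Put $h=h^0(C',\om_{C'})$, and assume that $p_1,\dots,p_h$ impose independent conditions on $H^0(C',\om_{C'})$.

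Take versal deformations $G_s$ and $C'_s$ of the two pointed curves, with local coordinates $x_l$ on $G_s$ and $t_l$ on $C'_s$ at $q_l$. Plumbing by $x_lt_l=\ze_l$ gives an analytic chart $S$. The differentials vanishing at $p_1,\dots,p_h$ form a subbundle $\EE'\subset\EE$ of rank $g-h$. At $s_0$, restriction to $G$ identifies $\EE'$ with the space of sections of $\om_G(\sum q_l)$ whose residues add up to zero along each connected component of $C'$.

Eliminating $y_1,\dots,y_h$ identifies $W$ with the subspace of $S\times(\A^r)^{d-h}$ defined by
\[
\Phi(\om):=\sum_{i>h}\langle\om(p_i),y_i\rangle=0,\qquad\om\in\EE'.
\]
We write $[f]$ for the point given by $f$.

For every $(s,y)\in S\times(\A^r)^{d-h}$ there is an $\A^r$-valued meromorphic function $F$ on $C'_s$ with principal part $y_i$ at $p_i$ for $i>h$, at most simple poles at $p_1,\dots,p_h$, and no other poles. It is unique up to a locally constant function. We normalize it to be holomorphic in $s$ and linear in $y$. Near $q_l$ expand
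\[
F=\sum_{k\ge0}J_{lk}t_l^k,\qquad
\om=\Big(\sum_{k\ge0}a_{lk}(\om)x_l^k+\sum_{k\ge1}b_{lk}(\om)t_l^k\Big)\frac{dx_l}{x_l}.
\]
The $a_{lk}$ are holomorphic functionals on $\EE'$, and at $s_0$ they give the Laurent coefficients of $\om|_G$. The coefficient $a_{l0}$ is a period over the vanishing cycle, so $a_{l0}=0$ if $q_l$ is a separating node. When $m=1$ we omit the index $l$.

\begin{prop}\label{Prp:exp}
For $\om\in\EE'$ we have
$\Phi(\om)=\sum_{l}\sum_{k\ge0}a_{lk}(\om)\,\ze_l^k\,J_{lk}$.
\end{prop}

\begin{proof}
Apply the residue theorem to $F\om$ on the complement in $C'_s$ of fixed small discs around the $q_l$. The residues add up to $\Phi(\om)$. On the $l$-th boundary circle substitute $x_l=\ze_l/t_l$ and $dx_l/x_l=-dt_l/t_l$.
\end{proof}

Expansions of this type are familiar from the study of contracted components; compare \cite{Z,HLN,RS}.

\subsection{Combs}\label{Ss:comb}

A \textsf{comb} consists of a contracted line $P$ with coordinate $t$, together with smooth curves $C_i$, the \textsf{teeth}, attached at distinct points $t=\tau_i\in\CC^*$. Suppose that $C'$ is a disjoint union of combs with $e$ teeth in all, and that
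\begin{equation}\label{Eq:deg}
d\ge e+h .
\end{equation}
We take all teeth but the last to be rational of degree one. The last is a curve of genus $h$ carrying $d-e+1\ge h+1$ general points $p_i$, among them $p_1,\dots,p_h$.

On each tooth, a general function with at most simple poles at its points $p_i$ has a pole at every one of them. We attach the tooth at a general point, make the function vanish there, and multiply it by a nonzero vector of $\CC^r$. This defines a map $f$ that contracts $G$ and the lines $P$ to the origin of $\A^r$. The derivatives of $f$ along the teeth at their nodes can be any prescribed nonzero vectors.

Deform a comb by deforming its teeth, moving the $\tau_i$, and plumbing by $(t-\tau_i)t'_i=z_i$, where $t_i'$ is a local coordinate on $C_i$. Normalize $F$ by $F(\infty)=0$. Below, $(z)$ is the ideal generated by the parameters $z_i$ of the comb, and a congruence between linear forms in $y$ refers to their coefficients.

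\begin{lemm}\label{Lm:comb}
There are linearly independent linear forms $w_i$ in $y_{h+1},\dots,y_d$, one for each tooth and holomorphic on $S$, with the following properties. The value of $w_i$ at $[f]$ is the derivative of $f|_{C_i}$ at its node. For a given comb put
\[
\si_k=\sum_iz_i\tau_i^{k-1}w_i,\qquad k\in\ZZ.
\]
Then, modulo $(z)^2$,
\[
F\equiv\sum_{k\ge1}\si_kt^{-k}\ \text{ near }t=\infty,\qquad
F\equiv-\sum_{k\ge0}\si_{-k}t^k\ \text{ near }t=0 .
\]
\end{lemm}

\begin{proof}
Near the $i$-th node write $F=\alpha_i(t-\tau_i)+\beta_i(t_i')$, where $\alpha_i,\beta_i$ are power series and $\beta_i(0)=0$. Set $w_i=\beta_i'(0)$. At $s_0$ these forms are nonzero and involve disjoint sets of variables, so they are independent. The function $F-\sum_i\beta_i(z_i/(t-\tau_i))$ extends holomorphically to $P$ and vanishes at $\infty$, so it is zero. Thus $F\equiv\sum_iz_iw_i/(t-\tau_i)$ modulo $(z)^2$. Expanding gives the two formulas.
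\end{proof}

\section{Genus one: multiplicity-free local models}\label{Sec:g1}

\subsection{Main statement}

We use the notation of \S\ref{Ss:tree}. A \textsf{cut} is a set $T$ of pairwise incomparable vertices such that every $v(i)$ is $\preceq$ some element of $T$. For instance, $\{o\}$ is a cut.

\begin{theo}\label{Thm:tree}
For every rooted tree $\Gamma$ and every assignment $i\mapsto v(i)$, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item $X_\Gamma\mc$ has rational singularities.
\item The ideal of $X_\Gamma\mc$ is generated by the coordinates of the multivectors $\bigwedge_{v\in T}F_v$, where $T$ runs over the cuts with $|T|\le r$.
\item $X_\Gamma$ is reduced and Du Bois.
\end{enumerate}
\end{theo}

\begin{exam}
If $F_o=\ze_ay_1+\ze_b(\ze_cy_2+\ze_ey_3)$, the ideal is generated by the coordinates of
\[
F_o,\qquad y_1\wedge(\ze_cy_2+\ze_ey_3),\qquad y_1\wedge y_2\wedge y_3 .
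\]
\end{exam}

Where $\ze_v=0$, the residue theorem identifies $F_v$, up to a nonzero scalar, with the derivative of the map along the corresponding tail at its node. So (2) is the scheme-theoretic form of the smoothability criterion of \cite{V1,Z}.

\subsection{Multiplicity-free varieties}

Let $X\subset\A^N$ be an integral closed subscheme. A set of coordinates is \textsf{independent} if its members are algebraically independent on $X$. Maximal independent sets are \textsf{bases}, and minimal dependent sets are \textsf{circuits}. The relations among the members of a circuit $A$ are generated by one irreducible polynomial $f_A$, which involves every variable in $A$.

The next proposition is known. Part (1) is due to Brion \cite{Br}. Part (2) and the reducedness in (3) belong to the theory of Cartwright--Sturmfels ideals \cite{CDG}; see also \cite{HuLa}. We include the short arguments for (2) and (3).

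\begin{prop}\label{Prp:mf}
Suppose that every $f_A$ has degree one in each of its variables. Then
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item $X$ has rational singularities;
\item the $f_A$ generate the ideal of $X$;
\item the scheme-theoretic intersection of $X$ with any coordinate subspace is reduced and Du Bois.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\overline X\subset(\PP^1)^N$ be the closure. If $B$ is a basis, each other coordinate forms a circuit with a subset of $B$, and so is a rational function of $B$. Hence $\overline X\to(\PP^1)^B$ is birational, and
\[
[\overline X]=\sum_B\,[(\PP^1)^B\times\mathrm{pt}].
\]
A subvariety of a complex flag variety whose class is a sum of distinct Schubert classes has rational singularities \cite[Theorem 1, Lemma 1 and Remark 3]{Br}. This gives (1).

Let $I\subset\CC[x_a,x_a']$ be the multihomogeneous ideal of $\overline X$, the affine coordinates being $x_a/x'_a$. Let $I_0$ be generated by the monomials $\prod_{a\in A}x_a$ for all circuits $A$. It is the intersection of the primes $(x_a:a\notin B)$ over all bases $B$. We use the following observation.

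\smallskip\noindent
$(*)$ Suppose that a multihomogeneous ideal contains, for each circuit $A$, a nonzero element of the same multidegree as $\prod_{a\in A}x_a$. Make a general change of coordinates in each factor, and take a term order with $x_a>x_a'$. Then these elements have the generators of $I_0$ as initial terms.
\smallskip

Applying $(*)$ to the homogenized $f_A$ gives $\operatorname{in}(I)\supset I_0$. The subscheme defined by $\operatorname{in}(I)$ has class $[\overline X]$, so it contains every component of the one defined by $I_0$. Therefore $\operatorname{in}(I)=I_0$. The homogenized $f_A$ thus generate $I$, which proves (2).

By $(*)$ again, every multihomogeneous ideal with the multigraded Hilbert function of $I$ has $I_0$ as an initial ideal in general coordinates, and so is radical. In particular, all initial ideals of $I$ in the original coordinates are squarefree. Given a set $E$ of coordinates, choose a term order that first compares the total degree in the $x'_a$, $a\in E$. Then
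\[
\operatorname{in}\big(I+(x_a:a\in E)\big)=\operatorname{in}(I)+(x_a:a\in E).
\]
So $\overline X\cap\{x_a=0,\ a\in E\}$ degenerates flatly to a scheme that is locally a reduced union of coordinate subspaces. Such a scheme is Du Bois, as it is Frobenius split modulo every prime \cite{Sch}. In a proper flat family over a smooth curve, being reduced is an open condition, and so is being Du Bois \cite{KS}. This proves (3).
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:tree}}

Let $\mathfrak J$ be the ideal described in (2). For a cut $T$ we have $F_o=\sum_{v\in T}\ze_{[v,o]}F_v$, so $\mathfrak J$ vanishes on $X_\Gamma\mc$. We show that every circuit polynomial of $X_\Gamma\mc$ lies in $\mathfrak J$ and has degree one in each of its variables.

Let $A$ be any set of coordinates. Delete from $\Gamma$ the edges whose variables are not in $A$. Let $\Gamma_1,\dots,\Gamma_k$ be the resulting subtrees that contain some $v(i)$, and let $v_l$ be the vertex of $\Gamma_l$ nearest to $o$. Put
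\[
G_l=\sum_{i:\,v(i)\in\Gamma_l}\ze_{[v(i),v_l]}\,y_i,
\qquad
R=\{j:\ y_i^j\in A\text{ for all }i\}.
\]
Then
\begin{equation}\label{Eq:FG}
F_o=\sum_l\ze_{[v_l,o]}G_l,\qquad
F_{v_l}=G_l+\sum_{l':\,v_{l'}\prec v_l}\ze_{[v_{l'},v_l]}G_{l'} .
\end{equation}
The entries of the $|R|\times k$ matrix $\mathbf G=(G_l^j)_{j\in R}$ are polynomials in the variables of $A$. They are algebraically independent, since they are nonzero linear forms in disjoint sets of the $y_i^j$.

We claim that $A$ is independent if $|R|<k$. Give the variables in $A$ general values. Then $\mathbf G$ is a general matrix with more columns than rows, so it kills a vector $(c_1,\dots,c_k)$ with no zero entry. Scale this vector so that $c_l=1$ if $v_l=o$. The variables $\ze_{v_l}$ with $v_l\ne o$ are not in $A$. Set every other $\ze_v\notin A$ equal to $1$ and, moving away from the root, choose the $\ze_{v_l}$ so that $\ze_{[v_l,o]}=c_l$. By \eqref{Eq:FG}, $F_o^j=0$ for $j\in R$. For $j\notin R$ some $y_i^j$ is still free and has a nonzero coefficient in $F_o^j$; use it to make $F_o^j=0$. All $\ze_v$ are nonzero, so we have found a point of $X_\Gamma\mc$ with the given values on $A$. This proves the claim.

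Now let $A$ be a circuit. By the claim, $\mathbf G$ has a $k\times k$ minor $\delta$. It is a nonzero polynomial, and it vanishes on $X_\Gamma\mc$ by \eqref{Eq:FG}. Each variable occurs in at most one column of $\mathbf G$, and with degree one, so $\delta$ has degree at most one in each variable. Since $f_A$ divides $\delta$ and involves all the variables of $A$, it is a scalar multiple of $\delta$.

The second identity in \eqref{Eq:FG} is unitriangular, so $\bigwedge_lG_l=\bigwedge_lF_{v_l}$. The maximal elements among the $v_l$ form a cut. Hence $\delta\in\mathfrak J$ by Laplace expansion. Proposition~\ref{Prp:mf} now gives (1) and (2).

For (3), add an index $0$ with $v(0)=o$. The main component of the enlarged model is the smooth variety $\{y_0+F_o=0\}$. By what we have just proved, Proposition~\ref{Prp:mf} applies to it. Its intersection with the coordinate subspace $\{y_0=0\}$ is $X_\Gamma$. \qed

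\section{Genus two covers of the line}\label{Sec:g2}

\subsection{Main statement and a first reduction}

Throughout this section $g=2$, $r=1$ and $d\ge3$.

\begin{prop}\label{Prp:g2}
For every chart $S$, the variety $W\mc$ has rational singularities.
\end{prop}

\begin{defi}
A morphism of smooth varieties is \textsf{semistable} if, in suitable local coordinates, each coordinate of the target pulls back to a product of coordinates of the source, and no coordinate of the source is used twice.
\end{defi}

\begin{lemm}\label{Lm:ss}
Let $\pi$ be semistable, and let $V$ be a subvariety of the target over whose generic points $\pi$ is smooth. If $V$ has rational singularities, so does the scheme $\pi^{-1}(V)$.
\end{lemm}

\begin{proof}
Locally $\pi$ is a composition of projections and maps $(a,b,\dots)\mapsto(ab,\dots)$. So it suffices to treat $V'=\{ab=c\}\subset V\times\A^2$, where $c$ is a nonzerodivisor on $V$. Let $\widetilde V\to V$ be a resolution. The hypersurface $\{ab=c\}\subset\widetilde V\times\A^2$ has rational singularities by \cite{El}, because its general surface section through a singular point has type $A_k$. It is proper and birational over $V'$. By flat base change, the derived direct image of its structure sheaf is $\sO_{V'}$.
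\end{proof}

Morphisms that forget points and stabilize are semistable. Indeed, a smoothing parameter pulls back to the product of the parameters along a chain of nodes, and each boundary stratum is smooth over its image stratum. The parameters of the contracted tails are not used.

Apply this to the map $s\mapsto s'$ from $S$ to an \'etale chart $S'$ of $\cMb_{2,d}$ that forgets the $n$ markings. By \eqref{Eq:contract}, $\varphi_i=m_i\varphi'_i$, where the $m_i$ are products of disjoint sets of parameters of contracted tails. Hence
\[
(s,y_1,\dots,y_d)\mapsto(s',m_1y_1,\dots,m_dy_d)
\]
is semistable, and it pulls $W_{S'}$ back to $W_S$. As $d\ge3$, no $y_i$ vanishes identically on $W_{S'}\mc$. Over the general point of $W_{S'}\mc$ the map is therefore smooth, and smooth curves are dense in its fiber. By flatness, the preimage of $W_{S'}\mc$ is $W_S\mc$.

By Lemma~\ref{Lm:ss}, we may and do assume from now on that $S$ is an \'etale chart of $\cMb_{2,d}$.

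\subsection{Diagonalization and a criterion for rationality}

For a divisorial valuation $\nu$ over a smooth variety $S$, let $A_S(\nu)$ be its log discrepancy. A nonzero ideal $\fa$ is \textsf{lc} if $\nu(\fa)\le A_S(\nu)$ for all $\nu$, and \textsf{klt} if the inequality is always strict.

\begin{lemm}\label{Lm:klt}
Let $\psi$ be a $2\times d$ matrix on a smooth variety $S$, and suppose that the ideal $\fa$ of its $2\times2$ minors is klt. Then the scheme $V=\{\psi y=0\}\subset S\times\A^d$ is integral and has rational singularities.
\end{lemm}

\begin{proof}
Let $\fb$ be the ideal of entries, so that $\fa\subset\fb^2$. Since $\fa$ is klt, the zero loci of $\fa$ and $\fb$ have codimension at least $2$ and $3$ respectively. So the part of $V$ over the zeros of $\fa$ has codimension at least $3$ in $S\times\A^d$. Hence $V$ is an irreducible, generically smooth complete intersection, and in particular is integral and Cohen--Macaulay.

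Let $p:Y\to S$ be a log resolution of $\fa\fb$. Both ideals become principal, so $\psi$ is locally diagonalizable on $Y$, as in \cite{HL2}. That is, after a change of basis,
\[
\psi=\operatorname{diag}(a_1,a_2)\,\ti\psi,
\]
where $\ti\psi$ is surjective and $a_1a_2$ generates $\fa\sO_Y$. The kernels of the $\ti\psi$ glue to a vector bundle $Z$ on $Y$, and $q:Z\to V$ is a resolution.

The dualizing sheaves of $V$ and $Z$ are generated by the Poincar\'e residues for the equations $\psi y$ and $\ti\psi y$. The first residue pulls back to $\operatorname{Jac}(p)/(a_1a_2)$ times the second. Along a prime divisor of $Y$ with valuation $\nu$, this factor has order $A_S(\nu)-1-\nu(\fa)\ge0$. Thus $q_*\om_Z=\om_V$, and $V$ has rational singularities by Kempf's criterion \cite[Lemma 5.12]{KM}.
\end{proof}

\subsection{The $2\times2$ minors}

For $I\subset[d]=\{1,\dots,d\}$ with $|I|\ge2$, let $\Delta_I=\{\ze_I=0\}$ be the divisor of curves with a rational tail marked by $I$. Let $\Delta_{1,J}$ be the divisor of curves with a node that cuts off a genus one subcurve marked by $J$. Abbreviate
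\[
D_0=\Delta_{[d]},\qquad D_k=\Delta_{[d]\setminus\{k\}}\quad(1\le k\le d).
\]
The divisors $D_1,\dots,D_d$ are pairwise disjoint.

Let $K\subset\cMb_{2,2}$ be the closure of the locus of pairs that are conjugate under the hyperelliptic involution $\iota$. It is smooth: over an \'etale chart of $\cMb_2$, it is a union of components of the fixed locus of the involution $(p_1,p_2)\mapsto(\iota p_2,\iota p_1)$ of a smooth space. Let $K_{ij}$ be its preimage under the map $\pi_{ij}:S\to\cMb_{2,2}$ that remembers $p_i$ and $p_j$.

Part (1) of the next lemma is a form of the calculation of minors in \cite[\S2]{HLN}; see also \cite{Lo}.

\begin{lemm}\label{Lm:minor}
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item The divisor of $\varphi_i\wedge\varphi_j$ is
\[
K_{ij}+\sum_{|I\cap\{i,j\}|=1}\Delta_I+3\sum_{I\supset\{i,j\}}\Delta_I+\sum_{J\cap\{i,j\}=\emptyset}\Delta_{1,J}.
\]
\item Let $H$ be a sum of distinct divisors $\Delta_I$ with $|I\cap\{i,j\}|=1$. Then the pair $(S,K_{ij}+H)$ is lc, and every boundary divisor containing one of its lc centers is a component of $H$.
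\end{enumerate}
\end{lemm}

\begin{proof}
(1) By \eqref{Eq:contract} it suffices to prove the formula on $\cMb_{2,2}$. On smooth curves the minor vanishes exactly along $K$, and to first order, since the canonical map is generically unramified. It is nonzero at the general points of $\Delta_{1,\{1\}}$ and of the divisor of irreducible nodal curves.

Near a general point of $\Delta_{\{1,2\}}$, the two points differ by $\ze$ in a local coordinate $x$, and their tangent lines are generated by $\ze\partial_x$. The Wronskian is nonzero there, so the order of vanishing is $3$.

Near a general point of $\Delta_{1,\emptyset}$, the row of the differential on the unmarked component is divisible by $\ze$. After division, this differential restricts to the marked elliptic component with a double pole at the node. It is not proportional to the holomorphic differential there, so the order is $1$.

(2) Locally $S=S_1\times\A^k$, where $H$ is the union of the coordinate hyperplanes of $\A^k$ and $\pi_{ij}$ factors through a semistable map on $S_1$. By Lemma~\ref{Lm:ss}, the preimage $K_1\subset S_1$ of $K$ is a hypersurface with rational, hence canonical, singularities. So $(S_1,K_1)$ is plt by inversion of adjunction \cite[Theorem 5.50]{KM}. Taking the product of a log resolution with $\A^k$, we see that $(S,K_{ij}+H)$ is lc. Its lc centers are products of $S_1$, or of a component of $K_1$, with a coordinate subspace. No component of $K_1$ lies in the boundary.
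\end{proof}

We next divide out factors common to all the minors.

\begin{lemm}\label{Lm:factor}
Near any $s_0\in S$ there is a factorization $\varphi=\theta\psi$ into regular matrices, with $\theta$ of size $2\times2$ and
\[
\dv(\det\theta)=\Delta_{1,\emptyset}+3D_0+\sum_{k=1}^dD_k .
\]
\end{lemm}

\begin{proof}
At most two branches of $\Delta_{1,\emptyset}$ pass through $s_0$. Along each, the differential supported on the unmarked genus one subcurve vanishes at all $p_i$. Extend these differentials to members of a basis of $\EE$, and divide the corresponding rows by the equations of the branches. This gives $\varphi=\theta_1\psi_1$ with $\dv(\det\theta_1)=\Delta_{1,\emptyset}$. If $s_0$ lies on none of $D_0,\dots,D_d$, we are done.

Otherwise, choose $k\ge1$ with $s_0\in D_k$ if there is one, and any $k\ge1$ if not. By \eqref{Eq:contract},
\[
\varphi_i=\Big(\prod_{I\ni i}\ze_I\Big)\varphi_i',
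\]
where $\varphi_i'$ is evaluation at the image $p_i'$ of $p_i$ on the core. The vectors $e_i=\theta_1^{-1}\varphi'_i$ are regular. We claim that $e_k(s_0)\ne0$.

This is clear unless $p_k'$ is a base point of the canonical system of the core. In that case $p_k'$ lies on a smooth rational component $R$ that meets the rest of the core in two separating nodes. All the points other than $p_k$ lie on a single rational tail. So one of these two nodes, with parameter $\ze$, cuts off an unmarked curve of genus one, which is irreducible by stability. Let $\om$ be the corresponding basis element. It is nonzero at the node on the genus one side. Hence $\om/\ze$ restricts to $R$ with a double pole at this node. It has no other pole on $R$, and therefore no zero. Its value at $p_k'$ is an entry of $e_k(s_0)$, which proves the claim.

Change basis so that $e_k=(1,0)^T$. Along $D_k$ all columns but the $k$-th vanish, so the second row of $\psi_1$ vanishes there. Along $D_0$ every column vanishes, and every $e_i$ is proportional to $e_k$ because the $p_i'$ coincide. So the first row vanishes along $D_0$, and the second vanishes to order two. Dividing the first row by the equation of $D_0$, and the second by that of $2D_0+D_k$, gives $\psi$.
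\end{proof}

Let $\fa$ be the ideal of $2\times2$ minors of $\psi$, and put
\[
\Theta=\bigcup_{2\le|I|\le d-2}\Delta_I\cap\Delta_{[d]\setminus I}.
\]
The marking sets of two tails of one curve are nested or disjoint. So different partitions of $[d]$ give disjoint loci, and $\Theta$ is empty or smooth of codimension two.

\begin{lemm}\label{Lm:lc}
The ideal $\fa$ is lc, and it is klt outside $\Theta$.
\end{lemm}

\begin{proof}
Call a pair $\{i,j\}$ \textsf{good} at $s\in S$ if, whenever a node of $\cC_s$ separates $p_i$ and $p_j$ from a third marked point, the side containing that third point has genus zero.

Good pairs exist. Consider the tree whose edges are the separating nodes of $\cC_s$, with the markings as legs, and the subtree spanned by the legs. At most two vertices of the tree have positive genus. Project them to the subtree, and choose a path between two legs that passes through the projections. These two legs form a good pair.

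Let $\{i,j\}$ be good at $s$. Near $s$, the last two sums in Lemma~\ref{Lm:minor}(1) reduce to $3D_0+\Delta_{1,\emptyset}$. Moreover, if $s\in D_k$ with $k\ge1$, then $k\in\{i,j\}$. So Lemma~\ref{Lm:factor} gives, near $s$,
\[
\dv(\psi_i\wedge\psi_j)=K_{ij}+H_{ij},\qquad
H_{ij}=\sum_{|I\cap\{i,j\}|=1,\ |I|\le d-2}\Delta_I .
\]
By Lemma~\ref{Lm:minor}(2), $\fa$ is lc.

Suppose now that $\nu(\fa)=A_S(\nu)$, and let $s$ be a general point of the center of $\nu$. For every pair that is good at $s$, this center is an lc center of $(S,K_{ij}+H_{ij})$. Hence each node of $\cC_s$ cuts off a rational tail whose marking set $I$ has at most $d-2$ elements and meets every good pair. In particular, the core is smooth.

Partition $[d]$ into blocks, one for each maximal tail and one for each marking on the core. There are at least two blocks, and two indices from different blocks form a good pair. The curve has a node, since $\varphi$ is surjective over $S^\circ$; let $I$ be its marking set. As $I$ lies in one block and meets every good pair, it is a whole block, and there is only one other block. That block has at least two elements, so it is a tail. Thus $s\in\Theta$.
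\end{proof}

\subsection{Proof of Proposition~\ref{Prp:g2}}

The matrices $\varphi$ and $\psi$ have the same kernel over $S^\circ$. So outside $\Theta$ the proposition follows from Lemmas~\ref{Lm:klt} and~\ref{Lm:lc}.

Near a point of $\Theta$, write $\Theta=\{\ze_1=\ze_2=0\}$, where $\ze_1,\ze_2$ are the parameters of the two complementary tails. Every column of $\varphi$ is divisible by $\ze_1$ or by $\ze_2$. The same holds for $\psi$, because $\det\theta$ is prime to $\ze_1\ze_2$. Thus $\psi y=\ze_1Q_1+\ze_2Q_2$ with $Q_1,Q_2\in\sO^{\oplus2}$.

Let $S'$ be the blowup of $S$ along $\Theta$, with local exceptional equation $\ve$. The matrix $\psi/\ve$ is regular on $S'$, and its ideal of minors is $\fa'=\ve^{-2}\fa$. For every $\nu$,
\[
A_{S'}(\nu)-\nu(\fa')=\big(A_S(\nu)-\nu(\fa)\big)+\nu(\ve).
\]
By Lemma~\ref{Lm:lc} both terms are nonnegative, and they are not both zero. So $\fa'$ is klt. By Lemma~\ref{Lm:klt}, the scheme $V'=\{(\psi/\ve)y=0\}$ is integral and has rational singularities. It maps birationally onto $W\mc$.

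Inside $S\times\A^d\times\PP^1$, the scheme $V'$ is defined by
\[
\lambda_1\ze_2=\lambda_2\ze_1,\qquad\lambda_1Q_1+\lambda_2Q_2=0 .
\]
Its ideal sheaf $\mathscr I$ is therefore a quotient of $\sO(-1)^{\oplus3}$. The projection $p$ along $\PP^1$ has one-dimensional fibers, so $R^1p_*\mathscr I=0$ and $R^1p_*\sO_{V'}=0$. Hence $\sO_{S\times\A^d}\to p_*\sO_{V'}$ is surjective, and $Rp_*\sO_{V'}=\sO_{W\mc}$. It follows that $W\mc$ has rational singularities. \qed

\section{Singular points in genus at least two}\label{Sec:bad}

In this section $n=0$, and we use the notation of \S\ref{Ss:exp} and \S\ref{Ss:comb}.

\subsection{A nilpotent element}

\begin{prop}\label{Prp:nil}
If $g\ge2$ and $d\ge2$, then $\Mb_g(\PP^r,d)$ is not reduced.
\end{prop}

\begin{proof}
Let $G$ have genus $g$, and attach $C'=\PP^1$ at a general point $q$. Choose $f|_{C'}$ of degree $d$ with $J_1=0$ and $J_2\neq0$. As $q$ is general, the functionals $a_1,a_2$ are independent. Take a basis $\om_1,\dots,\om_g$ of $\EE$ with $a_k(\om_l)=\delta_{kl}$ for $k=1,2$. By Proposition~\ref{Prp:exp}, modulo $\ze^3$,
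\[
\Phi(\om_1)\equiv\ze J_1,\qquad\Phi(\om_2)\equiv\ze^2J_2,\qquad\Phi(\om_l)\equiv0\quad(l\ge3).
\]
So the ideal of $W$ at $[f]$ is generated by $\ze^2$ and the coordinates of $\ze J_1$. It does not contain $\ze$, because $J_1$ vanishes at $[f]$.
\end{proof}

For $g=2$ this can also be read off from the equations in \cite{HLN}.

\subsection{A criterion for two branches}

From now on $d>2g-2$.

\begin{lemm}\label{Lm:two}
Let $S\dashrightarrow P'$ and $S\dashrightarrow P''$ be meromorphic maps to projective varieties, holomorphic outside closed analytic subsets $L',L''\subset S\setminus S^\circ$ respectively. Let $Y\subset S\times P'\times P''$ be the closure of the graph. Let $Z\subset Y\times(\A^r)^{d-h}$ be a closed subspace that agrees with $W$ over $S^\circ$. Assume that
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item the fiber of $Z$ over $[f]$ consists of two points, which have different images in $P'$ and different images in $P''$;
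\item near these points $Z$ is smooth, its part over $S^\circ$ is dense, and its part over $L'\cap L''$ has codimension two.
\end{enumerate}
Then $W\mc$ is neither unibranch nor Cohen--Macaulay at $[f]$.
\end{lemm}

\begin{proof}
By properness, over a small neighborhood of $[f]$ we have $Z=Z_1\sqcup Z_2$, where $Z_1$ and $Z_2$ have disjoint images in $P'$ and disjoint images in $P''$. Their images in $S\times(\A^r)^{d-h}$ are closed analytic sets through $[f]$, of the dimension of $W\mc$, and their union is $W\mc$. They can meet only over $L'\cap L''$, hence in codimension at least two. A Cohen--Macaulay germ is connected in codimension one \cite{Ha}.
\end{proof}

Below, $\fm$ denotes the maximal ideal of $s_0$.

\subsection{A comb at a Weierstrass point}

\begin{prop}\label{Prp:W}
If $g\ge2$, $r\ge2$ and $d\ge g+2$, then the main component is neither unibranch nor Cohen--Macaulay.
\end{prop}

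\begin{proof}
Let $G$ have genus two. Let $C'$ be a comb with four teeth and $h=g-2$, so that \eqref{Eq:deg} holds. Attach its point $t=\infty$ to a Weierstrass point $q$ of $G$. Take the $\tau_i$ general, and take the values of $w_1,\dots,w_4$ at $[f]$ to be general vectors of a plane in $\CC^r$.

Choose a basis of $\EE'$ with $a_1(\om_1)=1$, $a_1(\om_2)=0$ and $a_3(\om_2)=1$. Put $\ka=a_2(\om_2)$. Along $\ze=0$ this is the Wronskian of $G_s$ at $q$, up to a unit, so it has a simple zero as $q$ moves. Thus $\ka,\ze,z_1,\dots,z_4$ are part of a coordinate system. Proposition~\ref{Prp:exp} and Lemma~\ref{Lm:comb} give
\begin{align*}
\ze^{-1}\Phi(\om_1)&\equiv\si_1&&\bmod\ (z)\,\fm,\\
\ze^{-2}\Phi(\om_2)&\equiv\ka\si_2+\ze\si_3&&\bmod\ (z)(\ka,\ze)\,\fm .
\end{align*}

Let $Y$ be the blowup of $S$ along the ideals $(z)$ and $(\ka,\ze)$, with exceptional equations $\ve_1$ and $\ve_2$. Its fiber over $s_0$ is $\PP^3\times\PP^1$, with coordinates $[\ti z]$ and $[\ti\ka:\ti\ze]$. Divide the first equation by $\ve_1$ and the second by $\ve_1\ve_2$, and let $Z$ be the zero locus. Over $s_0$ the equations are
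\begin{equation}\label{Eq:W}
\sum_i\ti z_iw_i=0,\qquad\sum_i\xi_i\ti z_iw_i=0,\qquad
\text{where }\ \xi_i=\ti\ka\tau_i+\ti\ze\tau_i^2 .
\end{equation}

Let $\Lambda\subset\CC^4$ be the space of linear relations among the values of the $w_i$ at $[f]$. It is a general plane. The fiber of $Z$ over $[f]$ is given by $\ti z\in\Lambda$ and $\xi\ti z\in\Lambda$, products being taken coordinatewise. A nonzero vector of $\Lambda$ has at least three nonzero entries, and no three $\xi_i$ coincide. So at a point of the fiber, $\ti z$ and $\xi\ti z$ form a basis of $\Lambda$.

The Pl\"ucker coordinates of $\Lambda$ are then $\Lambda_{ij}=\ti z_i\ti z_j(\xi_j-\xi_i)$. It follows that all $\ti z_i\ne0$, and that
\begin{equation}\label{Eq:cr}
\frac{(\xi_1-\xi_2)(\xi_3-\xi_4)}{(\xi_1-\xi_3)(\xi_2-\xi_4)}
=\frac{\Lambda_{12}\Lambda_{34}}{\Lambda_{13}\Lambda_{24}} .
\end{equation}
Conversely, \eqref{Eq:cr} says that $\Lambda$ lies in the torus orbit of the span of $(1,1,1,1)$ and $\xi$, and it then determines a unique $[\ti z]$. Since
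\[
\xi_i-\xi_j=(\tau_i-\tau_j)\big(\ti\ka+\ti\ze(\tau_i+\tau_j)\big),
\]
the left side of \eqref{Eq:cr} is a rational function of degree two in $[\ti\ka:\ti\ze]$. So the fiber consists of two points, with different $[\ti\ka:\ti\ze]$. They also have different $[\ti z]$. Otherwise $\Lambda$ would contain the three independent vectors $\ti z,\tau\ti z,\tau^2\ti z$.

At both points the two linear forms in \eqref{Eq:W} are independent. So $Z$ is a vector bundle over $Y$ near them, and condition (2) of Lemma~\ref{Lm:two} holds as well.
\end{proof}

The smallest instance is a point of $\Mb_2(\PP^2,4)\mc$ whose image consists of four concurrent lines.

\subsection{A comb on a non-separating bridge}

\begin{prop}\label{Prp:B}
If $g\ge3$ and $r=1$, then the main component is neither unibranch nor Cohen--Macaulay.
\end{prop}

\begin{proof}
Let $G$ have genus two, and let $q_1,q_2\in G$ be general. Let $C'$ be a comb with three teeth and $h=g-3$; condition \eqref{Eq:deg} reads $d\ge g$. Attach $t=0$ to $q_1$ and $t=\infty$ to $q_2$. The values of the $w_i$ at $[f]$ are nonzero scalars.

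At $s_0$ we have $\EE'=H^0(\om_G(q_1+q_2))$. As $q_1,q_2$ are not conjugate, the functionals $a_{10},a_{11},a_{21}$ form a basis of the dual. Let $\om_0,\om_1,\om_2$ be the dual basis. Note that $a_{20}=-a_{10}$. Neither $q_l$ is a Weierstrass point, so $c_1=a_{22}(\om_1)$ and $c_2=a_{12}(\om_2)$ are units. Proposition~\ref{Prp:exp} and Lemma~\ref{Lm:comb} give
\begin{align*}
\Phi(\om_0)&\equiv-\si_0&&\bmod\ (z)\,\fm,\\
\Phi(\om_1)&\equiv-\ze_1\si_{-1}+c_1\ze_2^2\si_2&&\bmod\ (z)(\ze_1,\ze_2^2)\,\fm,\\
\Phi(\om_2)&\equiv\ze_2\si_1-c_2\ze_1^2\si_{-2}&&\bmod\ (z)(\ze_2,\ze_1^2)\,\fm .
\end{align*}

Let $Y$ be the closure of the graph of $[z]\in P'=\PP^2$ and of
\[
\big([\alpha_1:\beta_1],[\alpha_2:\beta_2]\big)=\big([\ze_1:\ze_2^2],[\ze_2:\ze_1^2]\big)\in P''=\PP^1\times\PP^1 .
\]
On $Y$ we have $\beta_1\beta_2=\ze_1\ze_2\alpha_1\alpha_2$. Divide the three equations by local generators of $(z)$, $(z)(\ze_1,\ze_2^2)$ and $(z)(\ze_2,\ze_1^2)$ respectively, and let $Z$ be the zero locus. With $\ti\si_k=\sum_i\ti z_i\tau_i^{k-1}w_i$, its fiber over $[f]$ is
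\begin{equation}\label{Eq:B}
\ti\si_0=0,\quad\alpha_1\ti\si_{-1}=c_1\beta_1\ti\si_2,\quad
\alpha_2\ti\si_1=c_2\beta_2\ti\si_{-2},\quad\beta_1\beta_2=0 .
\end{equation}
By Vandermonde's determinant, any three consecutive $\ti\si_k$ are independent linear forms in $\ti z$. Any two consecutive ones vanish at a single point of $\PP^2$, and that point has no zero coordinate.

If $\beta_1=0$, then $\ti\si_{-1}=\ti\si_0=0$. This determines $[\ti z]$. It then determines $[\alpha_2:\beta_2]$, and $\alpha_2\beta_2\ne0$. If $\beta_2=0$, then $\ti\si_0=\ti\si_1=0$, and we likewise get one point, with $\alpha_1\beta_1\neq0$. This verifies condition (1) of Lemma~\ref{Lm:two}.

Near the first point, put $\lambda=\alpha_2/\beta_2$. Then $\ze_2=\lambda\ze_1^2$ and $\beta_1/\alpha_1=\lambda^2\ze_1^3$. So $Y$ is smooth there, with coordinates $\ze_1,\lambda,z_1,z_2/z_1,z_3/z_1$ and the remaining coordinates of $S$. The first three equations in \eqref{Eq:B} have an invertible Jacobian with respect to $\lambda,z_2/z_1,z_3/z_1$. Hence $Z$ is smooth, and $\ze_1,z_1$ are part of a coordinate system on it. Its part over $S^\circ$ is $\{\ze_1z_1\ne0\}$, and its part over $L'\cap L''=\{z=0,\ \ze_1=\ze_2=0\}$ is $\{\ze_1=z_1=0\}$. The same argument applies at the second point, with $\ze_1$ and $\ze_2$ interchanged. This verifies condition (2).
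\end{proof}

\subsection{Two combs at conjugate points}

\begin{prop}\label{Prp:C}
If $g\ge2$, $r\ge3$ and $d\ge g+4$, then the normalization of the main component is not Cohen--Macaulay, and $R^1q_*\sO\ne0$ for any resolution $q$.
\end{prop}

\begin{proof}
Let $G$ have genus two, and let $q_1\ne q_2$ be conjugate points. At each of them attach a comb with three teeth by its point $t=\infty$. Number the teeth $1,2,3$ and $4,5,6$, and take $h=g-2$, so that \eqref{Eq:deg} holds. Take the $\tau_i$ general, and take the values of the $w_i$ at $[f]$ to be general vectors of $\CC^3\subset\CC^r$.

Choose a basis of $\EE'$ with $a_{11}(\om_1)=1$ and $a_{11}(\om_2)=0$. Then $b=a_{21}(\om_1)$ and $c_l=a_{l2}(\om_2)$ are units. The function $\ka=a_{21}(\om_2)$ has a simple zero as $q_2$ moves, so $\ka,\ze_1,\ze_2,z_1,\dots,z_6$ are part of a coordinate system. Let $\fl$ be the ideal they generate, and $L\subset S\times(\A^r)^{d-h}$ its zero locus. Put $\fn=(\ka,\ze_1,\ze_2)$ and
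\[
(u_i,\xi_i)=
\begin{cases}
(\ze_1z_i,\ c_1\ze_1\tau_i)&i\le3,\\
(b\ze_2z_i,\ (\ka+c_2\ze_2\tau_i)/b)&i\ge4.
\end{cases}
\]
Proposition~\ref{Prp:exp} and Lemma~\ref{Lm:comb} give
\[
\Phi(\om_1)\equiv\sum_iu_iw_i\ \bmod (u)\,\fl,\qquad
\Phi(\om_2)\equiv\sum_i\xi_iu_iw_i\ \bmod (u)\,\fn\,\fl .
\]

Let $Z_0$ be the closure of the graph of $([u],[\ka:\ze_1:\ze_2]):W|_{S^\circ}\to\PP^5\times\PP^2$. For $x\in W\mc$, let $\Sigma(x)\subset\PP^2$ be the image of the fiber of $Z_0$ over $x$. If $x\in L$, the points of this fiber satisfy
\begin{equation}\label{Eq:C}
\sum_i\ti u_iw_i=0,\qquad\sum_i\ti\xi_i\ti u_iw_i=0,
\end{equation}
where $\ti\xi_i$ is $\xi_i$ evaluated at the homogeneous coordinates $(\ti\ka,\ti\ze_1,\ti\ze_2)$.

Let $\bar w_i$ be the projection of $w_i$ to $\CC^3$, and let $\Lambda\subset\CC^6$ be the space of relations among the $\bar w_i$. Identify $\Lambda$ with $\CC^3$ by $\ti u\mapsto\sum_{i\ge4}\ti u_i\bar w_i$. The map $\ti u\mapsto\sum\ti\xi_i\ti u_i\bar w_i$ then has matrix
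\[
\mathbf M=b^{-1}(\ti\ka\cdot\mathrm{Id}+c_2\ti\ze_2B_2)-c_1\ti\ze_1B_1 .
\]
Here $B_1$ has eigenvectors $\bar w_i$ and eigenvalues $\tau_i$ for $i\le3$, and $B_2$ likewise for $i\ge4$. These are general matrices. The determinant hypersurface of $3\times3$ matrices is singular only in codimension four, so $\det\mathbf M=0$ is a smooth plane cubic $E_x$ for $x\in L$ near $[f]$. By \eqref{Eq:C}, $\Sigma(x)\subset E_x$. Write $E=E_{[f]}$.

\smallskip
\emph{Step 1: $\Sigma([f])=E$.}
Take a point of $E$ with $\ti\ze_1\ti\ze_2\neq0$, and a vector $\ti u\ne0$ in the kernel of $\mathbf M$. The $\ti\xi_i$ are distinct within each comb, and $\ti u$ has at least four nonzero entries. So $\ti u$ and $\ti\xi\ti u$ are independent. Where $\ti\ze_1\ti\ze_2\ne0$, the closure of the graph of $S\dashrightarrow\PP^5\times\PP^2$ is the blowup along $\fn$ and $(z_1,\dots,z_6)$, so it contains the chosen point. Near that point the divided equations define a vector bundle over this blowup. Its part over $S^\circ$ is dense, so the point lies in $Z_0$.

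\smallskip
Fix a neighborhood $\mathcal U$ of $E$ that deformation retracts onto $E$ and contains no line. After shrinking $W\mc$ around $[f]$, we have $\Sigma(x)\subset\mathcal U$ for all $x$. Let $T\subset L$ be the locus where $(w_1,\dots,w_6)$ has rank three. It has codimension $9+3(r-3)=3r$ in the ambient space, whereas $W\mc$ has codimension $2r$. So $T\cap W\mc$ has codimension at least $r\ge3$ in $W\mc$.

\smallskip
\emph{Step 2: $\Sigma(x)$ is finite for $x\notin T$.}
This is clear if $(\ka,\ze_1,\ze_2)\neq0$ at $x$.

Suppose that $\ka=\ze_1=\ze_2=0$ but $z\ne0$ at $x$. Dividing $\Phi(\om_1)$ by a generator of $\fn$ shows that $\ti\ze_1J_{11}+b\ti\ze_2J_{21}=0$ on $\Sigma(x)$. The three vectors $w_i$ of each comb are independent, so by Lemma~\ref{Lm:comb}, $J_{11}$ and $J_{21}$ are not both zero. Thus $\Sigma(x)$ is an algebraic subset of a line. It lies in $\mathcal U$, so it is finite.

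Finally, let $x\in L\setminus T$. The relations among the $w_i$ form a subspace $\Lambda'\subset\Lambda$ of dimension at most two, and $\mathbf M|_{\Lambda'}$ is not injective on $\Sigma(x)$. The locus where it is not injective lies in the irreducible cubic $E_x$ and is cut out by equations of degree at most two. Hence it is finite.

\smallskip
\emph{Step 3: conclusion.}
Let $X$ be the normalization of $W\mc$. Let $Z$ be a projective resolution of $Z_0$, with induced maps $q:Z\to X$ and $\gamma:Z\to\mathcal U$. Take $0\ne\eta\in H^1(\mathcal U,\ZZ)$. Then $\gamma^*\eta$ defines a section of $R^1q_*\ZZ$, whose germ at a point is its restriction to the fiber. By Step 2 this section is supported over $T$. It is nonzero, since by Step 1 some projective curve over $[f]$ maps onto $E$.

Because $q_*\sO_Z=\sO_X$, the exponential sequence embeds $R^1q_*\ZZ$ in $R^1q_*\sO_Z$. So $R^1q_*\sO_Z$ has a nonzero section supported in codimension at least three. This sheaf does not depend on the resolution.

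Suppose that $X$ is Cohen--Macaulay. By Grauert--Riemenschneider vanishing and duality,
\[
R^1q_*\sO_Z\cong\mathscr Ext^1(q_*\om_Z,\om_X)\cong\mathscr Ext^2(\om_X/q_*\om_Z,\om_X).
\]
As $X$ is normal, $\om_X/q_*\om_Z$ is supported in codimension at least two. So every associated point of the right side has codimension exactly two (compare \cite{AH}). This is a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{Sec:end}

We pass between $\MK$ and $W$ by Lemma~\ref{Lm:chart}. The forgetful morphism $\MK\to\Mb_g(\PP^r,d)$ is smooth at the maps obtained by marking distinct smooth points of an unmarked stable map, and there it respects the main components. So the singularities found in \S\ref{Sec:bad} occur for every $n$. For $g=0$ the stack is smooth.

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
Theorem~\ref{T1} follows from Lemma~\ref{Lm:g1} and Theorem~\ref{Thm:tree}. Together with Proposition~\ref{Prp:nil}, it gives Theorem~\ref{T2}.
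\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We first show that (e) implies (a). For $g=1$ this is Theorem~\ref{T1}, and for $(g,r)=(2,1)$ it is Proposition~\ref{Prp:g2}.

Let $(g,d)=(2,3)$. A line bundle of degree three on a smooth curve of genus two has $h^0=2$, so every map with smooth domain covers a line. Consider the stack of stable maps to the fibers of the universal line over the Grassmannian. Its morphism to $\Mb_{2,n}(\PP^r,3)$ is proper. It is also a monomorphism, because a family of lines is recovered from a family of nonconstant maps into it as the kernel of $\sO^{\oplus(r+1)}\to\rho_*f^*\sO(1)$. So it is a closed immersion. The main component is therefore a locally trivial fibration over the Grassmannian with fiber $\Mb_{2,n}(\PP^1,3)\mc$, and it has rational singularities.

Condition (a) implies (b) and (d), and (b) implies (c). It remains to show that (c) and (d) both fail when (e) fails. If $r=1$, then $g\ge3$, and Proposition~\ref{Prp:B} applies. If $r\ge2$, then either $g=2$ and $d\ge4$, or $g\ge3$ and $d\ge2g-1$. In both cases $d\ge g+2$, and Proposition~\ref{Prp:W} applies.
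\end{proof}

\begin{proof}[Proof of Corollary~\ref{C4} and Theorem~\ref{T5}]
The first part of Corollary~\ref{C4} follows from (a) and the projection formula. For the second, a desingularization factors through the normalization, so its fiber over a point that is not unibranch is disconnected. Theorem~\ref{T5} follows from Proposition~\ref{Prp:C}.
\end{proof}

\end{document}
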